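\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\release}{\texttt{release}}
\newcommand{\settle}{\texttt{settle}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}

\begin{document}

\title{Checking Dynamic Consistency of Conditional Hyper Temporal Networks via Local Deadlocks\\[1ex]
\large An Optimal Exponent and the Exact Reaction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional Simple Temporal Networks (CSTNs) and Conditional Hyper Temporal Networks (CHyTNs) describe temporal plans whose constraints depend on a set $P$ of propositions observed during execution. A network is dynamically-consistent if a planner who knows only the past can always meet its constraints. Comin and Rizzi decided this property, for CSTNs and multi-head CHyTNs, in time $2^{5|P|}W$ times a polynomial, where $W$ bounds the integer weights. We give a deterministic algorithm that takes time $2^{|P|}W$ times a polynomial and returns an execution strategy when one exists. Under the Strong Exponential Time Hypothesis the base $2$ cannot be lowered, even for $W=1$. We also determine the worst-case reaction time that a dynamically-consistent network can demand: it is exactly $1/(2^{|P|}-1)$. A time grid fine enough for all networks therefore costs a second factor $2^{|P|}$, and our algorithm does not use one. It raises only the integer parts of the execution times, and tests combinatorially whether suitable fractional parts exist. The tests are run on subcubes of scenarios, in an order that lets every scenario of a subcube pay for its share of the work.
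\end{abstract}

\noindent\textbf{Keywords:} Dynamic Consistency, Conditional Temporal Networks, Hyper Temporal Networks, Strong Exponential Time Hypothesis, Reaction Time.

\section{Introduction and Motivation}\label{sect:intro}

Planning and scheduling systems must reason about deadlines and delays between events. Conjunctions of such requirements are modelled by \emph{Simple Temporal Networks} (STNs)~\cite{DMP91}. \emph{Hyper Temporal Networks} (HyTNs)~\cite{CPR17} add a restricted form of disjunction, and checking their consistency amounts to solving a \emph{Mean Payoff Game} (MPG).

Often the requirements depend on facts that come to light only while the plan is running, such as the outcome of a medical test. In a \emph{Conditional Simple Temporal Network} (CSTN)~\cite{TVP03,HPC12}, certain events reveal the values of propositions, and labels say in which scenarios each event and constraint applies. The network is \emph{dynamically-consistent} (DC) if the Planner can satisfy it in every scenario while basing each decision on strictly earlier observations. Comin and Rizzi~\cite{CR16} combined the two extensions into \emph{Conditional Hyper Temporal Networks} (CHyTNs). Their main theorem decides dynamic consistency of multi-head CHyTNs, and hence of CSTNs, in time
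\begin{equation}\label{eq:old}
O\big(2^{3|P|}|V||\A|m_\A+2^{4|P|}|V|^2|\A||P|+2^{4|P|}|V|^2m_\A+2^{5|P|}|V|^3|P|\big)\,W .
\end{equation}
Here $P$, $V$ and $\A$ are the sets of propositions, events and hyperarcs, $m_\A$ is the total size of the hyperarcs, and $W$ bounds the weights.

The problem was later shown to be PSPACE-complete for CSTNs~\cite{CaR16}, so an exponential term is to be expected. Recent strongly polynomial algorithms for MPGs (see~\cite{Com26}) remove the factor $W$ from the approach of~\cite{CR16}, but they make the exponential term much larger. There are only $2^{|P|}$ scenarios, and it is natural to ask whether (pseudo) polynomial work for each of them is enough.

\subsection{Contribution}

We show that it is. With $M\triangleq m_\A+|V||P|$, our main result (Theorem~\ref{thm:main}) decides dynamic consistency of a multi-head CHyTN, and constructs a strategy, in time
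\[
O\big(2^{|P|}\,|P|^3|V|^3MW\big).
\]
Under the Strong Exponential Time Hypothesis (SETH), no smaller base is possible (Theorem~\ref{thm:seth}). The table compares our bounds with the best earlier ones known to us. Running times omit factors polynomial in the size of the network, and $\epsilon$-DC is dynamic consistency with a prescribed reaction time $\epsilon$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & earlier & here\\
\hline
DC & $2^{5|P|}W$ \cite{CR16} & $2^{|P|}W$\\
$\epsilon$-DC, $\epsilon=N/D\le 1$ & $2^{4|P|}WD$ \cite{CR16} & $2^{|P|}WD$\\
DC, independently of $W$ & $2^{117.4|P|}$ (\cite{CR16} with \cite{Com26}) & $2^{58.7|P|}$ (with \cite{Com26})\\
worst-case reaction time & from $2^{-|P|}/|V|$ to $2^{1-|P|/3}$ \cite{CR16} & $1/(2^{|P|}-1)$\\
\hline
\end{tabular}
\end{center}

The first step is elementary. It is enough to compare scenarios that differ in one proposition, and to schedule all events within $[0,|V|W]$. This gives the second and third rows of the table. For DC it gives a bound $4^{|P|}W$, because the reaction time may have to be as small as $1/(2^{|P|}-1)$, as we prove in Theorem~\ref{thm:reaction}.

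The main work lies in removing this last factor $2^{|P|}$. We keep lower bounds on the integer parts of the execution times. When no choice of fractional parts is feasible, there is a set of variables, called a \emph{deadlock}, whose integer parts must all increase. A deadlock can be tiny, so we cannot afford a pass over all scenarios for each one. We search subcubes of scenarios instead, from the smallest to the largest, along a decision tree that changes with the lower bounds. A deadlock that survives the search in the children of a cube then forces progress in \emph{every} scenario of that cube. The search for a single deadlock is a second recursion with the same property.

\subsection{Organization}

Sections~\ref{sect:background} and~\ref{sect:chytn} fix the definitions. Section~\ref{sect:algo} gives the lower bound, the local form of dynamic consistency, the main theorem and the algorithms. Section~\ref{sect:analysis} determines the reaction time and proves the main theorem. Related works are the subject of Section~\ref{sect:related}, and Section~\ref{sect:conclusion} lists what remains open.

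\section{Background}\label{sect:background}

A (multi-head) \emph{hyperarc} on a finite set $V$ of events is a triple $A=(t_A,H_A,w_A)$. It has a tail $t_A\in V$, a non-empty set of heads $H_A\subseteq V\setminus\{t_A\}$, and weights $w_A:H_A\to\Z$. A schedule $\phi:V\to\RR$ satisfies $A$ if
\[
\phi(h)-\phi(t_A)\le w_A(h)\quad\text{for at least one }h\in H_A .
\]
A HyTN is a pair $(V,\A)$, where $\A$ is a set of hyperarcs. Its size is $m_\A\triangleq\sum_{A\in\A}(|H_A|+1)$. A schedule is \emph{feasible} if it satisfies all the hyperarcs. An STN is a HyTN in which each hyperarc has one head. It has a feasible schedule exactly when it has no negative cycle, and the Bellman--Ford algorithm then finds one~\cite{DMP91}.

In an MPG, players Max and Min move a pebble forever along the edges of a finite graph without sinks. They respectively maximize and minimize the long-run average reward. The next result is used only in Corollary~\ref{cor:strong}.

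\begin{Thm}[{\cite[Corollary~3]{Com26}}, based on a search of Hajiaghayi and Mittal]\label{thm:mpg}
For an MPG with $\nu$ vertices, $m$ edges and integer rewards, all values and optimal positional strategies for both players can be computed deterministically in $O(m+\nu^{58.70})$ arithmetic operations, on numbers of polynomial bit length.
\end{Thm}

Our own bounds count arithmetic operations and memory accesses at unit cost. The numbers involved have bit length linear in that of the input.

\section{Conditional Simple / Hyper Temporal Networks}\label{sect:chytn}

We use the model of~\cite{CR16}. A \emph{label} is a satisfiable conjunction of literals over $P$, possibly empty. A \emph{scenario} is a map $s:P\to\{0,1\}$, and $\Sigma_P$ is the set of scenarios.

\begin{Def}[CHyTN]
A (multi-head) CHyTN $\Gamma$ consists of a set $V$ of events, a set $P$ of propositions, distinct \emph{observation events} $\Ord_p\in V$ for $p\in P$, a label $L(v)$ for each $v\in V$, and a set $\A$ of hyperarcs with a label on each head. It must satisfy the following conditions.
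\begin{itemize}
\item[(WD1)] The label on a head $h$ of a hyperarc $A$ implies $L(h)$ and $L(t_A)$.
\item[(WD2)] If $p$ occurs in $L(u)$, then $L(u)$ implies $L(\Ord_p)$, and $\A$ contains an arc with tail $u$, single head $\Ord_p$, negative weight and label $L(u)$.
\item[(WD3)] If $p$ occurs in the label on a head, then that label implies $L(\Ord_p)$.
\end{itemize}
A CSTN is a CHyTN in which each hyperarc has one head.
\end{Def}

Let $V_s^+$ be the set of events whose labels are true in $s$. The \emph{restriction} $\Gamma_s^+$ is the HyTN on $V_s^+$ obtained by deleting the heads whose labels are false in $s$, and discarding the hyperarcs left without heads. An \emph{execution strategy} $\sigma$ assigns a real time $[\sigma(s)]_v$ to each $s\in\Sigma_P$ and $v\in V_s^+$. It is \emph{viable} if each $\sigma(s)$ is feasible for $\Gamma_s^+$. Put
\[
\Delta(s_1;s_2)\triangleq\{\Ord_p\in V^+_{s_1}\mid s_1(p)\ne s_2(p)\}.
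\]

\begin{Def}[Dynamic and $\epsilon$-dynamic consistency]\label{def:dc}
A strategy $\sigma$ is \emph{dynamic} if, for all $s_1,s_2\in\Sigma_P$ and $u\in V^+_{s_1}\cap V^+_{s_2}$,
\[
\big([\sigma(s_1)]_u\le[\sigma(s_1)]_v\text{ for all }v\in\Delta(s_1;s_2)\big)\ \Longrightarrow\ [\sigma(s_1)]_u=[\sigma(s_2)]_u .
\]
For $\epsilon>0$, it is \emph{$\epsilon$-dynamic} if, for all such $s_1,s_2,u$,
\[
[\sigma(s_1)]_u\ge\min\Big(\big\{[\sigma(s_2)]_u\big\}\cup\big\{[\sigma(s_1)]_v+\epsilon\mid v\in\Delta(s_1;s_2)\big\}\Big).
\]
The network $\Gamma$ is DC (respectively $\epsilon$-DC) if it has a viable strategy that is dynamic (respectively $\epsilon$-dynamic). Its \emph{reaction time} $\hat\epsilon(\Gamma)$ is the supremum of the $\epsilon$ for which it is $\epsilon$-DC.
\end{Def}

Throughout, $k\triangleq|P|\ge1$, $n\triangleq|V|+1$, $M\triangleq m_\A+|V||P|$, and $W\ge1$ is any integer bounding the absolute values of the weights. We call $\epsilon>0$ \emph{admissible} if $\epsilon\le W$ and the arcs required by (WD2) have weight at most $-\epsilon$. Every $\epsilon\in(0,1]$ is admissible. If the events carry no labels, so is every $\epsilon\in(0,W]$.

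\section{Algorithmics of Dynamic Consistency}\label{sect:algo}

We begin with the lower bound. SETH~\cite{IP01} asserts that for every $\delta\in(0,1)$ there is a $q$ such that satisfiability of $q$-CNF formulas on $k$ variables cannot be decided in time $O((2-\delta)^k)$. The reduction below is the coNP-hardness reduction of~\cite{CR16}, slightly simplified and applied to clauses of any width.

\begin{Thm}\label{thm:seth}
Assume SETH and let $\delta\in(0,1)$. Neither DC nor $1$-DC can be decided in time $(2-\delta)^{|P|}$ times a polynomial in the input size, even for CSTNs with $W=1$.
\end{Thm}
\begin{proof}
Take a CNF formula over $P$ with clauses $c_0,\dots,c_{m-1}$, where $m\ge2$ and indices are read modulo $m$. Create unlabeled events $\Ord_p$ and $c_j$. For each literal $\ell$ of $c_j$, add the constraint $c_j-c_{j+1}\le-1$ with label $\ell$. If $s$ satisfies the formula, then $\Gamma_s^+$ has a negative cycle and no strategy is viable. If the formula is unsatisfiable, make all observations at time $0$, choose a clause $c_j$ that is false in the observed scenario, and execute $c_{j+i}$ at time $i$ for $i=1,\dots,m$. This strategy is viable, dynamic and $1$-dynamic. The network has polynomial size and one proposition per variable, so the claim follows.
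\end{proof}

\subsection{A Local Form of Dynamic Consistency}

Let $s^p$ be the scenario obtained from $s$ by changing the value of $p$. Add a new event $\omega$, which marks the end of the execution, and put $U\triangleq V\cup\{\omega\}$ and $X\triangleq U\times\Sigma_P$. The elements of $X$ are called \emph{variables}.

\begin{Def}[The systems $\LL$ and $\LL_\epsilon$]
A \emph{solution} of $\LL$ is a map $x:X\to\RR_{\ge0}$ that satisfies the following \emph{clauses}, for every $s\in\Sigma_P$.
\begin{itemize}
\item[(C1)] For each hyperarc $A$ of $\Gamma_s^+$: \ $\bigvee_{h\in H_A}\big(x(h,s)-x(t_A,s)\le w_A(h)\big)$.
\item[(C2)] For each $v\in V$: \ $x(v,s)\le x(\omega,s)$ if $v\in V_s^+$, and $x(\omega,s)\le x(v,s)$ otherwise.
\item[(C3)] For each $u\in U$ and $p\in P$, the \emph{flip clause} $(u,s,p)$:
\[
x(u,s^p)\le x(u,s)\quad\vee\quad x(\Ord_p,s)<x(u,s).
\]
\end{itemize}
In $\LL_\epsilon$, the second disjunct of each flip clause is replaced by $x(\Ord_p,s)-x(u,s)\le-\epsilon$.
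\end{Def}

Every solution of $\LL_\epsilon$ is a solution of $\LL$. Each clause has a \emph{tail} $\xi\in X$ and is a disjunction of \emph{options}. An option with \emph{head} $\eta$ and weight $w$ is either \emph{weak}, $x(\eta)-x(\xi)\le w$, or \emph{strict}, $x(\eta)-x(\xi)<w$. The only strict options are the second options of the flip clauses of $\LL$, and these have weight $0$.

A \emph{cube} $C\subseteq\Sigma_P$ is obtained by fixing the values of some propositions. The other propositions are \emph{open} in $C$. The \emph{clauses of $C$} are those of types (C1) and (C2) with $s\in C$, and the flip clauses with $s\in C$ and $p$ open in $C$. They involve only variables of $U\times C$, and their total size is $O(|C|M)$. Since $k\le|V|$, the whole system can be built in time $O(2^k|V|M)$.

Let $R\subseteq U$ contain $\Ord_p$ for every $p$ open in $C$. A map from $R\times C$ to a totally ordered set is \emph{causal} if it satisfies the flip clauses of $C$, in the form (C3), whose tails lie in $R\times C$. It is then also causal on $R\times K$ for every cube $K\subseteq C$.

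\begin{Lem}[First observation]\label{lem:first}
Let $x$ be causal on $R\times C$, where $C$ has an open proposition, and let
\[
\mu\triangleq\min\{x(\Ord_p,s)\mid s\in C,\ p\text{ open in }C\}.
\]
If $u\in R$ and $x(u,s)\le\mu$ for some $s\in C$, then $x(u,\cdot)$ is constant on $C$. In particular, $x(\Ord_q,\cdot)=\mu$ throughout $C$ for some open $q$. If $x$ solves $\LL_\epsilon$, the hypothesis $x(u,s)\le\mu$ can be weakened to $x(u,s)<\mu+\epsilon$.
\end{Lem}
\begin{proof}
Let $s$ minimize $x(u,\cdot)$ on $C$. For every open $p$, the second option of $(u,s,p)$ is false. Hence $x(u,s^p)\le x(u,s)$, and $s^p$ is a minimizer too. Any two scenarios of $C$ are joined by such flips.
\end{proof}

Applying the lemma to the cube $\{s,s^p\}$ gives the following fact, for a solution $x$ of $\LL$ or of $\LL_\epsilon$.
\begin{itemize}
\item[(A)] If the second option of $(u,s,p)$ is false, then every event whose time is at most $x(u,s)$ in one of $s,s^p$ has the same time in the other.
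\end{itemize}

\begin{Thm}\label{thm:local}
The network $\Gamma$ is DC if and only if $\LL$ has a solution. For admissible $\epsilon$, it is $\epsilon$-DC if and only if $\LL_\epsilon$ has a solution. In both cases, a solution $x$ yields the required strategy by $[\sigma(s)]_v\triangleq x(v,s)$ for $v\in V_s^+$.
\end{Thm}
\begin{proof}
($\Leftarrow$) The strategy is viable by (C1). Let $s_1\neq s_2$ and $u\in V^+_{s_1}\cap V^+_{s_2}$. Suppose that $x(u,s_1)\le x(v,s_1)$ for all $v\in\Delta(s_1;s_2)$; in the case of $\LL_\epsilon$, suppose instead that $x(u,s_1)<x(v,s_1)+\epsilon$. By (C2), the same inequality holds for every $v\notin V^+_{s_1}$. It therefore holds for the observation events of all propositions open in the smallest cube $C$ containing $s_1$ and $s_2$. By Lemma~\ref{lem:first}, one of these events has time $\mu$ in $s_1$. By the same lemma, $x(u,\cdot)$ is constant on $C$, so $x(u,s_1)=x(u,s_2)$.

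($\Rightarrow$) Translate the strategy so that its times are non-negative, and let $T$ exceed them all. Put $x(v,s)\triangleq[\sigma(s)]_v$ for $v\in V_s^+$, and give all other variables the value $T$. Then (C1) and (C2) hold. Consider a flip clause $(u,s,p)$. If $x(u,s)=T$, its first option holds. Otherwise $u\in V_s^+$. If $p$ occurs in $L(u)$, the second option holds by (WD2) and viability. If it does not, then $u\in V^+_{s^p}$ and $\Delta(s;s^p)\subseteq\{\Ord_p\}$, so Definition~\ref{def:dc} supplies one of the two options.
\end{proof}

\begin{Lem}[Horizon]\label{lem:horizon}
If $\LL$, or $\LL_\epsilon$ with $\epsilon\le W$, has a solution, then it has one with all values in $[0,|V|W]$.
\end{Lem}
\begin{proof}
Given a solution $x$, let $g_s(t)$ be the total length of
\[
[0,t]\ \cap\ \bigcup_{v\in U}\,[x(v,s),\,x(v,s)+W],
\]
and put $x'(u,s)\triangleq g_s(x(u,s))$. The interval belonging to $u$ contributes nothing to this value, so $x'(u,s)\le|V|W$.

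The map $g_s$ is non-decreasing and $1$-Lipschitz, and it has slope $1$ for $W$ units after every event of $s$. The first two properties preserve the satisfied weak options of weight $w\ge0$ within a scenario. The first and third preserve those of weight $w\in[-W,0)$, as well as the satisfied strict options. It remains to consider a flip clause $(u,s,p)$ whose second option is false for $x$. By (A), $x(u,s^p)=x(u,s)$, and $g_s=g_{s^p}$ on $[0,x(u,s)]$. So $x'$ satisfies the first option.
\end{proof}

\subsection{$\epsilon$-Dynamic Consistency}

For a prescribed reaction time, the value iteration of~\cite{BCD11} can now be applied directly.

\begin{Lem}\label{lem:vi}
Let $\epsilon=N/D\le W$, with $N,D$ positive integers. In time $O(2^k|V|MWD)$ one can find a solution of $\LL_\epsilon$ or determine that there is none.
\end{Lem}
\begin{proof}
Multiply all weights by $D$. All options are weak and now have integer weights, so rounding a solution down gives a solution. By Lemma~\ref{lem:horizon}, if the scaled system is solvable, it has an integer solution $x^*$ with values in $[0,|V|WD]$.

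Start from $x=0$. While some clause is violated, add $1$ to its tail. The inequality $x\le x^*$ is preserved: if $x$ violated a clause with tail $\xi$ and $x(\xi)=x^*(\xi)$, then $x^*$ would violate it too. So we may reject as soon as a value exceeds $|V|WD$. If this never happens, the process ends with a solution, which we divide by $D$.

Keep, for each clause, the number of its satisfied options. An increment then costs time proportional to the number of options in which the variable occurs. The system has size $O(2^kM)$, and each variable is incremented $O(|V|WD)$ times.
\end{proof}

\subsection{A (pseudo) $2^{|P|}$-Time Algorithm for CSTN-DC and CHyTN-DC}

We can now state the main result, whose proof is completed in Section~\ref{sect:analysis}.

\begin{Thm}\label{thm:main}
Let $\Gamma$ be a CSTN or a multi-head CHyTN with integer weights, and let $M=m_\A+|V||P|$.
\begin{enumerate}
\item For every admissible rational $\epsilon=N/D$, one can decide deterministically whether $\Gamma$ is $\epsilon$-DC in time $O\big(2^{|P|}|V|MWD\big)$.
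\item One can decide deterministically whether $\Gamma$ is DC in time
\[
O\Big(2^{|P|}\,|V|MW\cdot\min\big\{|P|^3|V|^2,\ 2^{|P|}\big\}\Big).
\]
\end{enumerate}
On a positive instance, each algorithm returns a viable strategy that is $\epsilon$-dynamic or dynamic, respectively.
\end{Thm}

The first term of the minimum gives the optimal exponent. The second shows that the bound is below~\eqref{eq:old} by a factor of order at least $4^{|P|}|V|$, whatever the parameters are. In the rest of this section, ``clause'' and ``solution'' refer to $\LL$.

\paragraph{Deadlocks.}
Fix tentative integer parts $a:X\to\N$. The \emph{slack} of an option with tail $\xi$, head $\eta$ and weight $w$ is the integer $w+a(\xi)-a(\eta)$. Imagine choosing fractional parts in increasing order, with $B$ the set of variables still waiting for one. The next definition describes the sets $S$ that may receive the next value.

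\begin{Def}[Releasable sets and deadlocks]\label{def:deadlock}
Let $S\subseteq B\subseteq X$. An option with head $\eta$ is \emph{usable} for $(S,B)$ if
\begin{enumerate}
\item[(i)] its slack is positive; or
\item[(ii)] its slack is zero and $\eta\notin B$; or
\item[(iii)] its slack is zero, it is weak, and $\eta\in S$.
\end{enumerate}
For a cube $C$ with $S\subseteq U\times C$, the set $S$ is \emph{$C$-releasable from $B$} if every clause of $C$ with tail in $S$ has a usable option. A \emph{$C$-deadlock} is a non-empty set $B\subseteq U\times C$ from which no non-empty set is $C$-releasable.
\end{Def}

These notions are \emph{local}: they depend only on the restrictions of $a$ and $B$ to $U\times C$. To \emph{release} $S$ means to replace $B$ by $B\setminus S$.

\begin{Lem}\label{lem:deadlock}
The following hold.
\begin{enumerate}
\item Every $T\subseteq B\cap(U\times C)$ has a largest subset that is $C$-releasable from $B$. It can be computed in time $O(|C|M)$.
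\item If $B$ can be emptied by successively releasing $C$-releasable sets, then $B$ contains no $C$-deadlock.
\item If $B$ is a $C$-deadlock and $x\ge a$ is a solution, then $x\ge a+1$ on $B$.
\item If $X$ is emptied by successively releasing $\Sigma_P$-releasable sets $S_1,\dots,S_r$, then $x(\xi)\triangleq a(\xi)+j/(r+1)$, for $\xi\in S_j$, defines a solution.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Usability is monotone in $S$. Start with $S=T$, and repeatedly delete from $S$ the tail of a clause of $C$ that has no usable option. No member of a releasable subset of $T$ is ever deleted, and the final set is releasable. With a counter of usable options for each clause, this takes linear time.

(2) Let $\emptyset\neq B'\subseteq B$, and let $S$ be the first released set that meets $B'$. At that moment all of $B'$ is still waiting. An option usable for $S$ is then usable for $(S\cap B',B')$: cases (i) and (ii) persist, and case (iii) becomes (ii) or (iii). So $B'$ is not a deadlock.

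(3) Let $\delta$ be the minimum of $x-a$ on $B$, and let $S\subseteq B$ be the set where it is attained. Suppose that $\delta<1$. A clause with tail in $S$ has an option satisfied by $x$. If this option has head $\eta$ and slack $c$, then
\[
0\le x(\eta)-a(\eta)\le\delta+c,
\]
where the second inequality is strict if the option is. Since $c$ is an integer, $c\ge0$. If $c=0$ and $\eta\in B$, the minimality of $\delta$ forces equality, so $\eta\in S$ and the option is weak. Thus $S$ is releasable, a contradiction.

(4) For each clause, take an option that was usable when its tail was released. In case (i), $x$ satisfies it strictly, since fractional parts differ by less than $1$. In case (ii), its head was released earlier, and again it holds strictly. In case (iii) it is weak and holds with equality.
\end{proof}

\paragraph{The algorithm.}
Put $\gamma\triangleq1/(k+1)$ and $H\triangleq|V|W+1$. The algorithm maintains a map $y:X\to\gamma\N$, and $a$ always denotes $\lfloor y\rfloor$. The fractional parts of $y$ are not those of the eventual solution. They only organize the scenarios into a decision tree and measure progress.

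A \emph{test} on $R\times C$ starts with $B=R\times C$ and releases sets until none is releasable. During a test, $y$ and $a$ stay fixed while $B$ shrinks. With respect to the current $B$, define
\[
z(\xi)\triangleq\begin{cases}2a(\xi)+1&\text{if }\xi\in B,\\ 2a(\xi)&\text{otherwise,}\end{cases}
\qquad
T(K,\theta)\triangleq\{\xi\in B\cap(U\times K)\mid z(\xi)>\theta\}.
\]
By Definition~\ref{def:deadlock}, a strict option with tail $\xi\in B$ and head $\eta$ is usable exactly when $z(\eta)<z(\xi)$. Algorithm~\ref{algo:release} performs the test, Algorithm~\ref{algo:settle} raises the lower bounds, and Algorithm~\ref{algo:main} is the main procedure.

\begin{algorithm}[ht]
\caption{$\release(K,\theta)$}\label{algo:release}
\Repeat{$S=\emptyset$}{
  \If{$K$ has an open proposition}{
    $\tau\leftarrow\min_{p\text{ open in }K}\ \max_{s\in K}z(\Ord_p,s)$, and let $p$ attain the minimum\;
    \ForEach{cube $K'$ obtained from $K$ by fixing $p$}{$\release(K',\max\{\theta,\tau\})$\;}
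  }
  $S\leftarrow$ the largest subset of $T(K,\theta)$ that is $K$-releasable from $B$\;
  $B\leftarrow B\setminus S$\;
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\settle(R,C)$}\label{algo:settle}
\Repeat{$B=\emptyset$}{
  \If{$C$ has an open proposition}{
    $\bar y(u)\leftarrow\max_{s\in C}y(u,s)$ for all $u\in R$; \quad $\tau\leftarrow\min_{p\text{ open in }C}\bar y(\Ord_p)$\;
    $y(u,s)\leftarrow\max\big\{y(u,s),\ \min\{\bar y(u),\tau+\gamma\}\big\}$ for all $(u,s)\in R\times C$\tcp*{align}
    $R'\leftarrow\{u\in R\mid\bar y(u)>\tau\}$; \quad $Q\leftarrow\{p\text{ open in }C\mid\bar y(\Ord_p)=\tau\}$\;
    \ForEach{cube $C'$ obtained from $C$ by fixing all propositions of $Q$}{$\settle(R',C')$\;}
  }
  $B\leftarrow R\times C$; \quad $\release(C,-1)$\tcp*{test}
  $y(\xi)\leftarrow\lfloor y(\xi)\rfloor+1$ for all $\xi\in B$\tcp*{raise}
}
\end{algorithm}

\begin{algorithm}[ht]
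\caption{\texttt{check\_DC}$(\Gamma)$}\label{algo:main}
build $\LL$ and set $y\leftarrow0$\;
run $\settle(U,\Sigma_P)$, stopping with the answer \texttt{NO} as soon as some value of $y$ is at least $H$\;
\Return{\texttt{YES} and the solution obtained from the last test by Lemma~\ref{lem:deadlock}(4)}\;
\end{algorithm}

In every call $\settle(R,C)$, the set $R$ contains the observation events of all propositions open in $C$. This holds at the root, and it passes from $(R,C)$ to $(R',C')$ by the definitions of $R'$ and $Q$.

\section{Bounding Analysis on the Reaction Time and the Running Time}\label{sect:analysis}

\subsection{The Exact Reaction Time}

Let $\epsilon_k\triangleq1/(2^k-1)$. The first part of the next proof refines the rounding of fractional parts in~\cite{CR16}: only the observation times need to be counted.

\begin{Thm}\label{thm:reaction}
A CHyTN with $k$ propositions is DC if and only if it is $\epsilon_k$-DC. For every $k\ge1$ there is a dynamically-consistent CSTN $\Gamma_k$, with $k$ propositions and $2k+1$ events, such that $\hat\epsilon(\Gamma_k)=\epsilon_k$.
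\end{Thm}
\begin{proof}
\emph{Equivalence.} By Theorem~\ref{thm:local}, it suffices to turn a solution $x$ of $\LL$ into one of $\LL_{\epsilon_k}$. On a cube with $j$ open propositions, the observation events of those propositions take at most $2^j-1$ distinct values. Indeed, one of them is constant by Lemma~\ref{lem:first}, and we can fix its proposition and apply induction to the two halves. So the set $F$ of fractional parts of all observation times has size $f\le2^k-1$. Define
\[
g(t)\triangleq\lfloor t\rfloor+\frac1f\,\big|\{r\in F\mid r<t-\lfloor t\rfloor\}\big| .
\]
This map is non-decreasing and commutes with integer translations, so it preserves every satisfied weak option. If $t$ is an observation time and $t'>t$, then $g(t')\ge g(t)+1/f\ge g(t)+\epsilon_k$. Hence $g\circ x$ solves $\LL_{\epsilon_k}$.

\emph{The network.} Let $\Gamma_k$ have unlabeled events $Z$, $O_i$ and $E_i$ for $1\le i\le k$, where $O_i$ observes $p_i$. Write $o_i$ for $O_i-Z-3i$ and $e_i$ for $E_i-Z-3i$. The constraints are
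\[
\begin{array}{llcll}
0\le o_i\le e_i\le3 & \text{(always)}, &\quad& e_i\ge o_i+2 & \text{(label }p_i),\\
e_i\le1 & \text{(label }\neg p_i), && e_i\le o_j & \text{(label }\neg p_i\wedge p_j,\ i\ne j).
\end{array}
\]
They are difference constraints with integer weights, and they imply $Z\le O_1\le E_1\le\dots\le O_k\le E_k$. We identify scenarios with binary words of length $k$.

\emph{It is DC.} Order the binary words of length less than $k$ so that each word $w$ comes after all words beginning with $w1$ and before all words beginning with $w0$. Let $\rho(w)\in\{0,\dots,2^k-2\}$ be the position of $w$. Put $Z=0$. In a scenario whose first $i-1$ bits form $w$, put $o_i=\rho(w)\epsilon_k$. Put $e_i=o_i+\epsilon_k$ if $p_i$ is false, and $e_i=o_i+2$ otherwise. If $p_i$ is false and $p_j$ is true, the prefix of length $i-1$ precedes the prefix of length $j-1$, so $e_i\le o_j$. The other constraints are immediate. Each time depends only on propositions observed strictly earlier. So $\Gamma_k$ is DC, and $\hat\epsilon(\Gamma_k)\ge\epsilon_k$.

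\emph{No larger reaction time is possible.} Suppose that $\Gamma_k$ is $\epsilon$-DC. Decreasing $\epsilon$ preserves this property, so it suffices to show $\epsilon\le\epsilon_k$ when $\epsilon\le2$. Take a solution of $\LL_\epsilon$. By Lemma~\ref{lem:first} and the order of the events, $Z$ is constant, $O_i$ depends only on $p_1,\dots,p_{i-1}$, and $E_i$ depends only on $p_1,\dots,p_i$. For a word $w$ of length $i-1$, let $o_w$ be the value of $o_i$ on scenarios beginning with $w$. Let $e_w$ be the value of $e_i$ on those beginning with $w0$. The flip clause for $E_i$ and $p_i$ gives
\[
e_w\ge\min\{o_w+2,\ o_w+\epsilon\}=o_w+\epsilon .
\]
For a word $w$ of length at most $k$, define
\[
l(w)\triangleq\max\big(\{0\}\cup\{e_v\mid v0\text{ is a prefix of }w\}\big),\qquad
r(w)\triangleq\min\big(\{1\}\cup\{o_v\mid v1\text{ is a prefix of }w\}\big).
\]
If $|w|=k$, the constraints of scenario $w$ give $l(w)\le r(w)$. If $|w|<k$, then $l(w1)=l(w)$, $r(w0)=r(w)$, and $l(w0)-r(w1)\ge e_w-o_w\ge\epsilon$. Therefore
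\[
r(w)-l(w)\ \ge\ \big(r(w0)-l(w0)\big)+\epsilon+\big(r(w1)-l(w1)\big).
\]
By induction, $r(w)-l(w)\ge(2^{k-|w|}-1)\epsilon$. For the empty word this reads $1\ge(2^k-1)\epsilon$.
\end{proof}

\subsection{The Cost of a Test}

In either recursive procedure, a \emph{round} is one pass through the \textbf{repeat} loop. It is \emph{repeated} if the same call begins another round after it. A call or round \emph{involves} $s$ if its cube contains $s$.

\begin{Lem}\label{lem:count}
Consider any finite initial part of a run of either procedure, and count the rounds of that procedure only. If at most $\beta$ repeated rounds involve $s$, then at most $(k+1)(\beta+1)$ rounds involve $s$.
\end{Lem}
\begin{proof}
Each round makes its recursive calls on pairwise disjoint proper subcubes, so the depths range over $0,\dots,k$. Let $I_d$ and $\beta_d$ count the rounds and the repeated rounds at depth $d$ that involve $s$. Each call has at most one round that is not repeated, and each round makes at most one recursive call involving $s$. Hence $I_0\le1+\beta_0$ and $I_d\le I_{d-1}+\beta_d$. It follows that $I_d\le1+\beta$ for every $d$.
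\end{proof}

\begin{Lem}\label{lem:test}
Let $y$ be causal on $R\times C$, and start with $B=R\times C$. Then $\release(C,-1)$ terminates in time $O(|C|\,knM)$. Every set it releases is $C$-releasable from the current $B$. At the end, $B$ is empty or is a $C$-deadlock.
\end{Lem}
\begin{proof}
\emph{Correctness.} The values of $z$ never increase. By the choice of the thresholds, throughout every call $\release(K,\theta)$ we have $z(\Ord_p,s)\le\theta$ whenever $s\in K$ and $p$ is open in $C$ but not in $K$. A clause of $C$ with tail in $T(K,\theta)$ is either a clause of $K$ or a flip clause on such a $p$. In the latter case its strict option is usable. So every released set is $C$-releasable.

A call releases only variables of $T(K,\theta)$, and it returns only when $T(K,\theta)$ has no non-empty $K$-releasable subset. Since $T(C,-1)=B$, the last assertion follows.

\emph{Progress.} We claim that every non-empty set $S$ released by a round on the cube $K$ contains $\{u\}\times K$ for some $u\in R$. This is clear if $|K|=1$. Otherwise, put $\theta'\triangleq\max\{\theta,\tau\}$ and consider the moment at which $S$ is computed.

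By locality, the second recursive call has not affected the outcome of the first. So for neither half $K'$ does $T(K',\theta')$ have a non-empty $K'$-releasable subset. However, $S\cap(U\times K')$ is $K'$-releasable for both halves. Thus $S$ contains a variable $\xi=(u,s)$ with $\theta<z(\xi)\le\theta'$, and hence
\begin{equation}\label{eq:early}
2a(\xi)+1=z(\xi)\le\tau .
\end{equation}
The recursive calls lowered only values of $z$ greater than $\tau$, each by exactly $1$. So at this moment we still have
\begin{equation}\label{eq:late}
\max_{s'\in K}z(\Ord_q,s')\ge\tau\qquad\text{for every $q$ open in $K$.}
\end{equation}

Number the releases of the whole test consecutively, and let $S$ be the $j$-th. Just after it, define a map on $R\times C$, with values ordered lexicographically, by
\[
\psi(\eta)\triangleq\begin{cases}(a(\eta),\,i,\,0)&\text{if $\eta$ belongs to the $i$-th released set},\\ (a(\eta),\,\infty,\,y(\eta))&\text{if }\eta\in B.\end{cases}
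\]
This map is causal. Indeed, take a flip clause of $C$ with tail $\zeta\in R\times C$; both its heads lie in $R\times C$. If $\zeta$ has been released, the clause had a usable option at that time, with head $\eta$ say. Then $\psi(\eta)<\psi(\zeta)$ in cases (i) and (ii), and $\psi(\eta)=\psi(\zeta)$ in case (iii). If $\zeta\in B$, then $y(\eta)\le y(\zeta)$ implies $\psi(\eta)\le\psi(\zeta)$, and likewise for strict inequality. So an option satisfied by $y$ is satisfied by $\psi$.

Apply Lemma~\ref{lem:first} to $\psi$ on $R\times K$. For some $q$ open in $K$, the value $\psi(\Ord_q,\cdot)$ equals $\mu$ throughout $K$. Suppose that $\mu<\psi(\xi)=(a(\xi),j,0)$. Then, throughout $K$, the event $\Ord_q$ either has integer part less than $a(\xi)$, or has integer part $a(\xi)$ and was released before $S$. In both cases $z(\Ord_q,\cdot)\le2a(\xi)$ on $K$ when $S$ was computed. This contradicts \eqref{eq:early} and~\eqref{eq:late}. Hence $\psi(\xi)\le\mu$, and Lemma~\ref{lem:first} shows that $\psi(u,\cdot)$ is constant on $K$. That is, $\{u\}\times K\subseteq S$.

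\emph{Time.} By the claim, each repeated round involving $s$ releases a variable of $R\times\{s\}$, so there are at most $n$ such rounds. By Lemma~\ref{lem:count}, at most $(k+1)(n+1)$ rounds involve $s$. Apart from its recursive calls, a round on $K$ costs $O(|K|M)$ by Lemma~\ref{lem:deadlock}(1). We charge $O(M)$ to each scenario of $K$ and sum over $s\in C$.
\end{proof}

\subsection{Correctness and Running Time of Algorithm~\ref{algo:main}}

\begin{Lem}\label{lem:settle}
A call $\settle(R,C)$ changes $y$ only on $R\times C$, and never decreases it. Moreover:
\begin{enumerate}
\item at each of its tests, $y$ is causal on $R\times C$;
\item if the call returns, then $y$ is causal on $R\times C$, and $R\times C$ contains no $C$-deadlock;
\item if $C$ has an open proposition and a test of this call ends with $B\neq\emptyset$, then $B$ meets $(R\setminus R')\times C$.
\end{enumerate}
\end{Lem}
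\begin{proof}
The first sentence is clear from the pseudocode. We prove the rest by induction on the number of open propositions.

(1) There is nothing to prove if no proposition is open. Otherwise, after the align step,
\begin{equation}\label{eq:aligned}
y(u,s)=\bar y(u)\le\tau\ \text{ on }(R\setminus R')\times C,\qquad y(u,s)>\tau\ \text{ on }R'\times C .
\end{equation}
The recursive calls preserve~\eqref{eq:aligned}. Consider a flip clause $(u,s,p)$ of $C$ with $u\in R$. If $u\notin R'$, its first option holds. If $u\in R'$ and $p\in Q$, its second option holds, since $y(\Ord_p,s)=\tau$. If $u\in R'$ and $p\notin Q$, it is a clause of one of the cubes $C'$, and it holds by item~(2) for that cube.

(2) The last test emptied $R\times C$, and $y$ has not changed since. Apply item~(1), Lemma~\ref{lem:test} and Lemma~\ref{lem:deadlock}(2).

(3) By Lemma~\ref{lem:test}, $B$ is a $C$-deadlock. Suppose that $B\subseteq R'\times C$, and choose a cube $C'$ for which $B'\triangleq B\cap(U\times C')$ is non-empty. The values on $U\times C'$ have not changed since $\settle(R',C')$ returned. By item~(2) for $C'$ and locality, some non-empty set $S$ is $C'$-releasable from $B'$, and hence from $B$.

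The remaining clauses of $C$ with tail in $S$ are flip clauses $(u,s,p)$ with $p\in Q$. For these, $a(\Ord_p,s)\le a(u,s)$ by~\eqref{eq:aligned}, and $(\Ord_p,s)\notin B$ because $\Ord_p\notin R'$. So their strict options are usable. Thus $S$ is $C$-releasable from $B$, a contradiction.
\end{proof}

Next we show that $y$ is never raised too far. For a solution $x$, define
\[
\hat x(u,s)\triangleq\lfloor x(u,s)\rfloor+\gamma\cdot\big|\{p\in P\mid\lfloor x(u,s)\rfloor\le x(\Ord_p,s)<x(u,s)\}\big| .
\]
The values of $\hat x$ lie in $\gamma\N$, and $\lfloor\hat x\rfloor=\lfloor x\rfloor$ because $k\gamma<1$.

\begin{Lem}\label{lem:sound}
Throughout Algorithm~\ref{algo:main}, $y\le\hat x$ for every solution $x$.
\end{Lem}
\begin{proof}
We first check that $\hat x$ is causal on $X$. Suppose that $x(\Ord_p,s)<x(u,s)$. Either the integer parts differ, or the set counted for $u$ contains both $p$ and the set counted for $\Ord_p$. In both cases $\hat x(\Ord_p,s)<\hat x(u,s)$. If instead $x(\Ord_p,s)\ge x(u,s)$, then (A) gives $\hat x(u,s^p)=\hat x(u,s)$.

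Initially $y=0\le\hat x$. Assume that $y\le\hat x$ before an align step on $R\times C$, and apply Lemma~\ref{lem:first} to $\hat x$ on $C$. For some open $q$, the value $\hat x(\Ord_q,\cdot)$ is constantly $\mu$, so $\mu\ge\bar y(\Ord_q)\ge\tau$. Let $(u,s)\in R\times C$. If $\hat x(u,s)>\mu$, then $\hat x(u,s)\ge\tau+\gamma$. Otherwise $\hat x(u,\cdot)$ is constant on $C$, and so $\hat x(u,s)\ge\bar y(u)$. Thus the step preserves $y\le\hat x$.

Before a raise step we have $a\le\lfloor\hat x\rfloor\le x$. The set $B$ is empty or a deadlock, by Lemmas~\ref{lem:settle}(1) and~\ref{lem:test}. By Lemma~\ref{lem:deadlock}(3), $x\ge a+1$ on $B$, and hence $\hat x\ge a+1$ on $B$.
\end{proof}

\begin{Lem}\label{lem:time}
Algorithm~\ref{algo:main} terminates in time $O(2^kk^3n^3MW)$.
\end{Lem}
\begin{proof}
Let $\Phi(s)\triangleq\sum_{u\in U}y(u,s)$. This quantity never decreases, and it is less than $nH$ until the algorithm stops.

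Consider a repeated round of $\settle(R,C)$. Its \emph{window} consists of its raise step and, if $|C|>1$, the align step that immediately follows. No recursive call is made inside a window, so different windows do not overlap. We claim that a completed window increases $\Phi(s)$ by at least $\gamma$ for every $s\in C$.

This is clear if $|C|=1$. Otherwise, Lemma~\ref{lem:settle}(3) gives a variable $(u,s_0)\in B$ with $u\notin R'$. By~\eqref{eq:aligned}, just before the raise step $y(u,\cdot)$ has a constant value $c\le\tau$ on $C$. The raise step makes $y(u,s_0)\ge c+\gamma$. In the next round, therefore, $\bar y(u)\ge c+\gamma$. The new value of $\tau$ is at least the old one, and so at least $c$. The align step then makes $y(u,s)\ge c+\gamma$ for every $s\in C$. This proves the claim.

At most one window is interrupted by the answer \texttt{NO}. Hence at most $nH/\gamma+1$ repeated rounds involve any given $s$. By Lemma~\ref{lem:count}, $O(k^2nH)$ rounds of $\settle$ involve $s$. Apart from its recursive calls to $\settle$, a round on $C$ costs $O(|C|\,knM)$, by Lemmas~\ref{lem:settle}(1) and~\ref{lem:test}. Summing over the scenarios gives $O(2^k\cdot k^2nH\cdot knM)$, and $H=O(nW)$.
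\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~1 follows from Theorem~\ref{thm:local} and Lemma~\ref{lem:vi}.

For item~2, first consider Algorithm~\ref{algo:main}. If $\Gamma$ is DC, Theorem~\ref{thm:local} and Lemma~\ref{lem:horizon} give a solution $x\le|V|W$. Then $y\le\hat x<H$ throughout, by Lemma~\ref{lem:sound}, so the answer is not \texttt{NO}. Conversely, if the call $\settle(U,\Sigma_P)$ returns, its last test has emptied $X$ by releasing $\Sigma_P$-releasable sets. Lemma~\ref{lem:deadlock}(4) gives a solution, and Theorem~\ref{thm:local} turns it into a viable and dynamic strategy. By Lemma~\ref{lem:time}, the running time is $O(2^{|P|}|P|^3|V|^3MW)$.

Alternatively, by Theorem~\ref{thm:reaction}, we may apply Lemma~\ref{lem:vi} with $\epsilon=\epsilon_k$, at a cost of $O(4^{|P|}|V|MW)$. A solution of $\LL_{\epsilon_k}$ also solves $\LL$, so it too gives a viable and dynamic strategy. We run whichever method has the smaller bound.
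\end{proof}

For very large weights, the small size of $\LL_\epsilon$ can be combined with Theorem~\ref{thm:mpg}.

\begin{Cor}\label{cor:strong}
Dynamic consistency of a multi-head CHyTN can be decided, and a strategy constructed, in $O\big((2^{|P|}(|\A|+|V||P|))^{58.70}\big)$ arithmetic operations on numbers of bit length polynomial in $2^{|P|}$ and the input length.
\end{Cor}
\begin{proof}
Scale the weights of $\LL_{\epsilon_k}$ by $2^k-1$ and form the game of~\cite{CPR17}. Min moves from a variable to a clause with that tail, with reward $0$. Max moves from a clause to the head of one of its options, with the weight as reward. The game has $O(2^k(|\A|+|V||P|))$ vertices and no sinks.

A positional strategy for Max selects one option in each clause. It guarantees a non-negative payoff from every vertex exactly when the selected options form an STN without negative cycles. So $\LL_{\epsilon_k}$ is solvable exactly when all values are non-negative. In that case, Bellman--Ford applied to an optimal strategy gives a solution, after translation and rescaling. Now apply Theorems~\ref{thm:mpg}, \ref{thm:local} and~\ref{thm:reaction}.
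\end{proof}

The network built in~\cite{CR16} has up to $4^{|P|}|V|$ hyperarcs. The same argument applied to it gives the exponent $117.4|P|$ listed in Section~\ref{sect:intro}.

\section{Related Works}\label{sect:related}

The closest work is that of Comin and Rizzi~\cite{CR16}. The CHyTN model, $\epsilon$-dynamic consistency, the use of one variable per event and scenario, and the reduction behind Theorem~\ref{thm:seth} all come from there. Their example with an exponentially small reaction time spends three propositions on each halving of an interval. The network $\Gamma_k$ develops the same idea with one.

Other algorithms for CSTNs use disjunctive temporal problems~\cite{TVP03}, timed game automata~\cite{Ci14}, polynomial space~\cite{CaR16}, or propagation of labeled constraints~\cite{HPC15,HP18,HP20}. The propagation algorithms are the ones used in practice, and they mostly address instantaneous reaction. They store values indexed by labels, of which there are at least $3^{|P|}$, and we know of no worst-case bound for them with a smaller base. The $\pi$-DC semantics for instantaneous reaction is due to Cairo, Comin and Rizzi~\cite{CCR16}, who reduce it to the problems of~\cite{CR16}. We do not treat that semantics here.

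The ingredients of our first step have precedents. That a dynamic strategy treats $s$ and $s^p$ alike until $p$ is observed is proved in \cite[Theorem~1]{HPC15} and \cite[Lemma~1]{CaR16}. Theorem~\ref{thm:local} relies on the converse. Goel and Grossmann~\cite{GG06} made the analogous reduction, to scenarios differing in one parameter, for stochastic programs with decision-dependent uncertainty. Horizon bounds and the removal of event labels were developed for CSTNs in~\cite{CHPR17}.

Releasing sets until a deadlock remains is a form of the classical algorithm for B\"uchi games~\cite{CHP08}. It is also related to the feasibility test for AND/OR precedence constraints~\cite{MSS04}. Looking for small obstructions first, and charging the search to them, is a known technique for graph games~\cite{CH11}. What we add are the two recursions over changing decision trees, with the proofs that each repeated round makes progress in all of its scenarios (Lemmas~\ref{lem:test} and~\ref{lem:time}).

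Finally, \cite{Com26} attributes the strongly polynomial solvability of MPGs to OpenAI and to Hajiaghayi and Mittal, and derives the explicit exponent quoted above. The independence from $W$ in Corollary~\ref{cor:strong} is due to those results; our part is only the smaller game. Theorem~\ref{thm:main} does not use them.

\section{Conclusion}\label{sect:conclusion}

Dynamic consistency of CSTNs and multi-head CHyTNs can be decided with pseudo-polynomial work per scenario. The exponential factor falls from $2^{5|P|}$ to $2^{|P|}$, whose base is optimal under SETH. This is possible even though a network may require a reaction time of exactly $1/(2^{|P|}-1)$.

The main bound is still linear in $W$, and the bound that is independent of $W$ has a far larger exponent. We leave open whether time $2^{|P|}$ times a polynomial in the binary input length can be achieved. It would also be useful to lower the polynomial factor, and to extend the method to networks with uncertain durations.

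\end{document}
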